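\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[Conical structure of $G_2$-shrinkers]{On the conical structure of complete $G_2$-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the geometry at infinity of the gradient shrinking Laplacian solitons of least volume growth. Every complete gradient $G_2$-shrinker with bounded scalar curvature has at least Euclidean volume growth, which is opposite to the behaviour of Ricci shrinkers.

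The main theorem states that a non-collapsed gradient $G_2$-shrinker with bounded curvature is smoothly asymptotically conical as soon as its volume growth is $O(r^a)$ for some $a<8$. The same conclusion holds if the lower limit of the scalar curvature at infinity exceeds the soliton constant. No decay of the curvature or the torsion is assumed. With uniform bounds, these shrinkers form a precompact family, together with their asymptotic cones, and have finitely many diffeomorphism types.

The proofs use a pointwise conservation law that takes the place of Hamilton's identity, and a differential inequality that forces the torsion to decay wherever the soliton vector field is large. We also show that, on any complete gradient $G_2$-soliton, the scalar curvature controls the growth of the potential. This removes the growth hypothesis on the potential from the compactness theorems of Li, Ma and Zheng.
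\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shrinking solitons are the expected models for finite-time singularities of Bryant's Laplacian flow \cite{Br}. They are never compact, so the first thing to understand about them is their geometry at infinity. In this paper we show that a gradient shrinker with bounded geometry has at least Euclidean volume growth, and that it is asymptotic to a smooth cone unless its growth exponent is at least $8$. In particular, the cylindrical singularity models of the Ricci flow have no counterpart among these shrinkers.

Let $M$ be a connected $7$-manifold. A $G_2$-structure is a positive $3$-form $\vphi$. It determines a metric $g$ and a volume form $dv$ by
\[
g(Y,Z)\,dv=\tfrac16\, i_Y\vphi\wedge i_Z\vphi\wedge\vphi .
\]
We always assume that $d\vphi=0$. We write $\tau=\delta\vphi$ for the torsion form, and $Rm$, $Ric$, $S$ for the curvatures of $g$. The volume of a set $U$ is denoted by $|U|$.

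\begin{defn}
A gradient $G_2$-soliton $(M,\vphi,g,f)$ is a closed $G_2$-structure with a smooth function $f$ and a constant $\lambda$ such that
\begin{equation}\label{soliton}
\Delta_\vphi\vphi=\lambda\vphi+L_{\nabla f}\vphi .
\end{equation}
It is complete if $g$ is complete. It is a shrinker if $\lambda<0$.
\end{defn}

Compact shrinkers do not exist \cite{Lin,LW}. Homogeneous shrinkers were found by Lauret \cite{La}. Haskins and Nordstr\"om \cite{HN} constructed complete asymptotically conical gradient shrinkers on $\Lambda^2_-S^4$ and $\Lambda^2_-\mathbb{CP}^2$; see also \cite{HJN}. Fowdar \cite{Fo} constructed complete gradient shrinkers with exponential volume growth. Haskins, Khan and Payne \cite{HKP} proved that a conical end of a gradient shrinker is determined by its cone. They also singled out the following problem.

\begin{ques}\label{question}
Which asymptotic geometries occur on complete $G_2$-shrinkers?
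\end{ques}

For Ricci shrinkers, the study of this question starts from Hamilton's identity \cite{Ha}, which says that $S+|\nabla f|^2$ is an affine function of $f$. Cao and Zhou \cite{CZ} deduced from it that the potential grows quadratically and that the volume growth is at most Euclidean. All three statements fail for $G_2$-shrinkers, as Fowdar's examples show; see \cite[Remark 3.2]{HKP}. For lack of such an identity, the compactness theory of Li, Ma and Zheng \cite{LMZ} assumes a bound on $|\nabla f|$ at every distance from the basepoint, in addition to a bound on $S$.

\bigskip

Our first tool is a substitute for Hamilton's identity. Where $\nabla f\neq0$, put
\begin{equation}\label{def E}
\cE=|\nabla f|^2+S-\frac{*(df\wedge\tau^3)}{6|\nabla f|^2}.
\end{equation}
We show in Proposition \ref{conservation} that every gradient $G_2$-soliton satisfies
\begin{equation}\label{law}
\dv(\cE\nabla f)=-\lambda\,(3|\nabla f|^2+S).
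\end{equation}
Since $\Delta f$ is determined by $S$, this is an ordinary differential equation for $\cE$ along each gradient line, and its coefficients contain no derivative of the torsion.

The first two theorems assume only a bound on the scalar curvature. Recall that $S\le0$ for every closed $G_2$-structure.

\begin{thm}[Growth of the potential]\label{thm:potential}
There is an absolute constant $C$ with the following property. Let $(M,\vphi,g,f)$ be a complete gradient $G_2$-soliton, and let $p\in M$, $\mu\ge1$ and $\rho\ge2$. If $|\lambda|\le\mu$ and $S\ge-\mu$ on $B_\rho(p)$, then
\[
|\nabla f|(x)\le\sup_{B_1(p)}|\nabla f|+C\mu\,\bigl(1+d(p,x)\bigr)\qquad\text{for all }x\in B_{\rho/2}(p).
\]
\end{thm}

Suppose, as in \cite{LMZ}, that $|\lambda|\le L_\lambda$ and $S\ge-\Lambda(d(p,\cdot))$ with $\Lambda$ positive and non-decreasing. If $|\nabla f|\le F_0$ on $B_1(p)$, then the hypothesis $|\nabla f|\le F(d(p,\cdot))$ of that paper holds with
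\[
F(r)=F_0+C\bigl(1+L_\lambda+\Lambda(2r+2)\bigr)(1+r).
\]
Its compactness theorems therefore need a gradient bound only on the unit ball.

\begin{thm}[Volume growth]\label{thm:volume}
Let $(M,\vphi,g,f)$ be a complete gradient $G_2$-shrinker with bounded scalar curvature, and let $p\in M$.
\begin{enumerate}[label=(\alph*)]
\item There is $c>0$ such that $|B_r(p)|\ge c\,r^7$ for all $r\ge1$.
\item If $f$ is bounded below, then there is a constant $C$ such that
\[
|\nabla f|^2\le\tfrac23|\lambda|\,(f-\inf f)+C,\qquad |\nabla f|\le\tfrac13|\lambda|\,d(p,\cdot)+C .
\]
\end{enumerate}
\end{thm}

The exponent $7$ and the coefficients in (b) are sharp; see Section \ref{examples}. By comparison, a non-compact Ricci shrinker has at least linear volume growth \cite{MW1}, and cylinders attain this rate.

\bigskip

We now turn to the shrinkers that realise the least possible growth.

\begin{defn}\label{def AC}
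A complete closed $G_2$-structure has bounded geometry if there are constants $K,v>0$ such that
\[
|Rm|\le K,\qquad |B_1(x)|\ge v\quad\text{for all }x\in M.
\]
It is asymptotically conical if the complement of a compact set can be identified with $(r_1,\infty)\times\Sigma$, where $\Sigma$ is closed and possibly disconnected, so that
\[
b^{-3}\rho_b^*\vphi\longrightarrow\vphi_C\quad\text{in }C^\infty_{loc}\text{ as }b\to\infty .
\]
Here $\rho_b(r,y)=(br,y)$, and $\vphi_C$ is a closed $G_2$-structure with metric $dr^2+r^2g_\Sigma$.
\end{defn}

The main result answers Question \ref{question} for gradient shrinkers of bounded geometry with growth exponent less than $8$.

\begin{thm}[Conical structure]\label{thm:main}
Let $(M,\vphi,g,f)$ be a complete gradient $G_2$-shrinker with bounded geometry, and let $p\in M$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} $(M,\vphi)$ is asymptotically conical.
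\item\label{c2} $|B_r(p)|=O(r^a)$ as $r\to\infty$, for some $a<8$.
\item\label{c3} $\liminf_{r\to\infty}r^{-7}|B_r(p)|<\infty$.
\item\label{c4} $\liminf_{x\to\infty}S(x)>\lambda$.
\end{enumerate}
If they hold, then $|Rm|\le C(1+d(p,\cdot))^{-2}$.
\end{thm}

Bounded curvature is what a Type I blow-up provides, and the two volume conditions say that the limit is neither collapsed nor inflated. So a gradient singularity model of this kind is always conical, and by \cite[Theorem 1.1]{HKP} its ends are determined near infinity by their cones. The theorem also contains two gap statements. No volume growth exponent lies strictly between $7$ and $8$. The scalar curvature either decays quadratically or has lower limit at most $\lambda$.

The estimates are uniform, which leads to a compactness theorem in which nothing is lost at infinity.

\begin{defn}
Let $\cN(K,v,\Theta)$ be the set of complete gradient $G_2$-shrinkers with $\lambda=-3$ that have bounded geometry with constants $K,v$ and satisfy
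\[
\liminf_{r\to\infty}r^{-7}|B_r(p)|\le\Theta .
\]
\end{defn}

\begin{thm}[Global compactness]\label{thm:compact}
Let $(M_i,\vphi_i,g_i,f_i)$ be a sequence in $\cN(K,v,\Theta)$. Then $f_i$ attains its minimum at a point $p_i$. Normalise $f_i(p_i)=0$. A subsequence converges in the pointed $C^\infty$ sense to an asymptotically conical gradient shrinker $(M_\infty,\vphi_\infty,g_\infty,f_\infty,p_\infty)$. Along it, $M_i$ is diffeomorphic to $M_\infty$ for large $i$, and the asymptotic cones converge smoothly, away from the vertex, to the asymptotic cone of $M_\infty$.

In particular, $\cN(K,v,\Theta)$ contains finitely many diffeomorphism types.
\end{thm}

Here is the idea behind Theorem \ref{thm:main}. Where $|\nabla f|$ is large, the soliton almost splits off a line, as in the Ricci case \cite{Na}. The $G_2$-structure then has two effects. The scalar curvature is almost constant on large balls, and the quadratic term in its evolution equation has a good sign. The equation also contains a divergence with no sign, which we remove by averaging over a ball whose boundary is small relative to its volume. It follows that the torsion decays along gradient lines, and then so does the curvature. The conservation law \eqref{law} turns the volume hypotheses into the statement that $|\nabla f|$ is large near infinity.

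\begin{rem}
The closest results for Ricci shrinkers are due to Munteanu and Wang \cite{MW2,MW3}. They obtain a conical structure when the Ricci curvature, or in dimension four the scalar curvature, tends to zero at infinity. Here that decay is the main thing to be proved. Once it is known, we follow their barrier method and the construction of the cone by Kotschwar and Wang \cite{KW}, which was adapted to $3$-forms in \cite{HKP}. Differentiating the cube of a $2$-form, as we do for \eqref{law}, is a device of Bryant \cite{Br}, who applied it to $\tau$. Laplacian flows on warped products with a one-dimensional factor were studied by Fino and Raffero \cite{FR}.
\end{rem}

\begin{rem}
We do not treat non-gradient shrinkers, and we do not classify ends of faster volume growth. Theorems \ref{thm:main} and \ref{thm:compact} assume bounded curvature; whether this follows from bounded scalar curvature, as asked in \cite{LMZ}, is not decided here. We do not know whether the thresholds in \ref{c2} and \ref{c4} are optimal.
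\end{rem}

\section{\texorpdfstring{$G_2$}{G2}-soliton identities}\label{identities}

In this section we fix the notation and derive the identities used later. Our conventions are those of \cite{Br,LMZ}. Differential forms carry the inner product for which the monomials $e^{i_1\cdots i_k}$ are orthonormal, with norm $\|\cdot\|$. We write $\Delta=\tr\nabla^2$ and $\Delta_fu=\Delta u-\langle\nabla f,\nabla u\rangle$. A symmetric $2$-tensor $h$ acts on forms as a derivation, written $h\cdot\alpha$. This action is self-adjoint, and $g\cdot\vphi=3\vphi$.

\subsection{Torsion and curvatures}

The $2$-forms split orthogonally into
\[
\Omega^2_7=\{i_Y\vphi\}=\{\alpha:*(\vphi\wedge\alpha)=2\alpha\},\qquad
\Omega^2_{14}=\{\alpha:*(\vphi\wedge\alpha)=-\alpha\},
\]
and $\|i_Y\vphi\|^2=3|Y|^2$. Set
\[
s=\|\tau\|^2,\qquad A_{ij}=-\tfrac12\tau_{ik}\tau_{kj}\ge0,\qquad \cK=A-\tfrac s6\,g .
\]
Note that $\tr A=s$. We use the following facts about closed $G_2$-structures, from \cite{Br} and \cite[Sections 2 and 3]{LW}.
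\begin{itemize}
\item The torsion satisfies $\tau\in\Omega^2_{14}$ and $S=-s/2$, and $\Delta_\vphi\vphi=d\tau$ has no $\Omega^3_7$-component.
\item The derivative $\nabla_Y\vphi$ lies in $\Omega^3_7$. It is a fixed non-zero multiple of the contraction of $*\vphi$ with $i_Y\tau$.
\item Writing $*$ also for contractions with constant coefficients,
\begin{equation}\label{schematic}
\nabla\tau=Rm*\vphi+\tau*\tau*\vphi,\qquad Ric=\nabla\tau*\vphi+\tau*\tau .
\end{equation}
\item Under the Laplacian flow, the metric has velocity $2(\cK-Ric)$.
\end{itemize}

On a gradient soliton we write
\[
X=\nabla f,\qquad w=|\nabla f|,\qquad H=\nabla^2f,\qquad k=H+\tfrac\lambda3g,
\]
and $n=X/w$ where $w\neq0$. The next lemma is well known; see \cite{LW,HKP}.

\begin{lem}
A gradient $G_2$-soliton satisfies
\begin{gather}
i_X\tau=0,\qquad \nabla_X\vphi=0,\qquad d\tau=k\cdot\vphi,\label{basic1}\\
k=\cK-Ric,\qquad \tr k=\tfrac s3,\qquad \Delta f=\tfrac13(s-7\lambda).\label{basic2}
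\end{gather}
In particular $\cK(X)=-\frac s6X$ and $Ric+H\ge\frac13(S-\lambda)g$.
\end{lem}

\begin{proof}
We have $L_X\vphi=\nabla_X\vphi+H\cdot\vphi$, and $H\cdot\vphi$ has no $\Omega^3_7$-component because $H$ is symmetric. So the $\Omega^3_7$-component of \eqref{soliton} is $\nabla_X\vphi=0$, and \eqref{basic1} follows. The variation of the metric induced by \eqref{soliton} is $2(\cK-Ric)=2k$. Taking its trace gives the rest.
\end{proof}

Where $w\neq0$, put $\omega=i_n\vphi$. Since $i_n\tau=0$, the form $\tau$ lies in the subalgebra $\mathfrak{su}(3)\subset\mathfrak g_2$ that fixes $n$. Hence $n^\perp$ is an orthogonal sum of three planes, with area forms $\omega_j$, such that
\begin{equation}\label{normal form}
\omega=\sum_{j=1}^3\omega_j,\qquad \tau=\sum_{j=1}^3t_j\omega_j,\qquad \sum_jt_j=0,\qquad *n^\flat=\omega_1\wedge\omega_2\wedge\omega_3 .
\end{equation}
Then $s=\sum t_j^2$ and $\sum t_j^4=s^2/2$. We put $P=t_1t_2t_3$, so that \eqref{def E} reads
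\[
\cE=w^2-\frac s2-\frac Pw .
\]

\subsection{The conservation law}

\begin{prop}\label{conservation}
Every gradient $G_2$-soliton satisfies \eqref{law} on $\{w\neq0\}$. If $\lambda=-3$, this is equivalent to
\begin{equation}\label{law ODE}
X\cE=2\cE-\frac s3\,\cE+3s+\frac{9P}w .
\end{equation}
\end{prop}

\begin{proof}
Let $\beta=\tau-i_X\vphi$. By \eqref{soliton} and Cartan's formula, $d\beta=\lambda\vphi$. The two summands of $\beta$ lie in $\Omega^2_{14}$ and $\Omega^2_7$, so
\[
d(\beta^3)=3\lambda\,\beta\wedge\beta\wedge\vphi=3\lambda\,(6w^2-s)\,dv .
\]
On the other hand, \eqref{normal form} gives $\beta=\sum(t_j-w)\omega_j$. Therefore
\[
\beta^3=6\prod_j(t_j-w)\,{*n^\flat}=6\bigl(P+\tfrac12sw-w^3\bigr)\,{*n^\flat}=-6\,\cE\,{*df}.
\]
Thus $\dv(\cE X)=-\frac\lambda2(6w^2-s)$, which is \eqref{law}.

If $\lambda=-3$, then $\dv X=7+\frac s3$, so $X\cE=9w^2-\frac32s-(7+\frac s3)\cE$. Substituting $w^2=\cE+\frac s2+\frac Pw$ gives \eqref{law ODE}.
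\end{proof}

\subsection{The Hessian in the direction of \texorpdfstring{$\nabla f$}{the gradient}}

The trivial bound for $H(X)$ is $w|H|$. The next lemma improves it by a factor of $w$.

\begin{lem}\label{HX}
For every vector $Y$,
\begin{equation}\label{eq HX}
2k(X,Y)+\tfrac s3\,g(X,Y)=\langle H\cdot\tau,\,i_Y\vphi\rangle .
\end{equation}
Moreover, $Xs=2\langle\tau,\ i_X(k\cdot\vphi)-H\cdot\tau\rangle$.
\end{lem}

\begin{proof}
Computing $L_X\tau$ in two ways and using \eqref{basic1}, we get
\begin{equation}\label{transport}
\nabla_X\tau+H\cdot\tau=i_X(k\cdot\vphi)=i_{k(X)}\vphi+k\cdot i_X\vphi .
\end{equation}
Pairing with $\tau$ gives the formula for $Xs$.

Since $\nabla_X\vphi=0$, we have $\nabla_X\tau\in\Omega^2_{14}$, which is orthogonal to $i_Y\vphi$. The bilinear form $(Z,Y)\mapsto\langle k\cdot i_Z\vphi,i_Y\vphi\rangle$ is symmetric. Its value at $Z=Y$, for a unit vector $Y$, is the trace of $k$ on $Y^\perp$. So this form equals $(\tr k)g-k$. The inner product of the right side of \eqref{transport} with $i_Y\vphi$ is therefore $2k(X,Y)+(\tr k)\,g(X,Y)$, and \eqref{eq HX} follows.
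\end{proof}

\subsection{Associated flow and higher derivatives}\label{flow}

The rescaling $\vphi\mapsto\mu^{3/2}\vphi$ multiplies $g$ by $\mu$, divides $\lambda$ and $S$ by $\mu$, and preserves $f$. From now on, \emph{all shrinkers are normalised by $\lambda=-3$}. Then
\[
H=g+k,\qquad \dv X=7+\tfrac s3\ge7 .
\]
Suppose that $X$ is complete, with flow $\sigma_t$. Define
\begin{equation}\label{associated}
\vphi_t=e^{-3t}\sigma_t^*\vphi,\qquad g_t=e^{-2t}\sigma_t^*g,\qquad f_t=e^{-2t}f\circ\sigma_t .
\end{equation}
In the time variable $\vartheta=-\frac12e^{-2t}\in(-\infty,0)$, the family $\vphi_t$ is a Laplacian flow.

We need two results of Lotay and Wei on the Laplacian flow. By \eqref{schematic}, $|\nabla\tau|\le C|Rm|$ and $|\nabla^2\tau|\le C(|\nabla Rm|+|Rm|^{3/2})$, so both can be stated in terms of $Rm$ alone. The first is the local Shi-type estimate \cite[Theorem 4.4]{LW}: a bound for $|Rm|$ on a relatively compact ball, over a time interval, bounds all covariant derivatives of $Rm$ and $\tau$ on a smaller ball at later times. The second is the evolution inequality \cite[Section 3]{LW}
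\[
(\partial_\vartheta-\Delta)|Rm|^2\le-2|\nabla Rm|^2+C|Rm|^{3/2}|\nabla Rm|+C|Rm|^3 .
\]
The right side is at most $C|Rm|^3$. For the flow \eqref{associated} at $t=0$ this gives
\begin{equation}\label{Rm inequality}
\Delta_f|Rm|^2\ge(4-C|Rm|)\,|Rm|^2 .
\end{equation}

Let $\cP$ be the smallest class of tensor fields that contains $g$, $\vphi$, $Rm$ and is closed under linear combinations with constant coefficients, tensor products, permutations of indices, metric contractions and covariant differentiation. It contains $\tau$, $s$ and $k$.

\begin{lem}\label{class P}
Let $(M,\vphi,g,f)$ be a complete gradient shrinker with $|Rm|\le K$. Then $X$ is complete, and $\cP$ is closed under $L_X$. Every element of $\cP$ is bounded by a constant depending only on $K$ and on the expression that defines it.
\end{lem}

\begin{proof}
By \eqref{basic2}, $H$ is bounded, so $X$ is complete. The flow \eqref{associated} has curvature at most $K$ for $t\le0$. The Shi-type estimate then bounds all derivatives of $Rm$ and $\tau$ at $t=0$, and hence those of $\vphi$.

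We have $L_Xg=2(g+k)$ and $L_X\vphi=d\tau+3\vphi$. The Lie derivative of the Levi-Civita connection is linear in $\nabla k$. That of the curvature, as a $(1,3)$-tensor, is linear in $\nabla^2k$. So $L_X\cP\subset\cP$ by the Leibniz rule.
\end{proof}

In the same computation, the term $2g$ in $L_Xg$ contributes $-4|Rm|^2$ to $X|Rm|^2$. Thus
\begin{equation}\label{Rm transport}
X|Rm|^2+4|Rm|^2\le C(K)\,\bigl(|k|+|\nabla^2k|\bigr).
\end{equation}

\subsection{Examples}\label{examples}

The Gaussian shrinker is flat $\mathbb R^7$ with $f=\frac12|x|^2$. It shows that the exponent and the coefficients in Theorem \ref{thm:volume} are sharp. The shrinkers of \cite{HN} are non-flat examples for Theorem \ref{thm:main}.

Fowdar's shrinker \cite[Section 5.2]{Fo} has $S\equiv\frac32\lambda$, constant $|\nabla f|$ and exponential volume growth. When its hyperk\"ahler base is a flat torus, its universal cover is a homogeneous Riemannian manifold and so has bounded geometry. Hence bounded geometry alone does not imply a conical structure. Moreover, the threshold $\lambda$ in \ref{c4} cannot be replaced by any number below $\frac32\lambda$.

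\section{The potential and the volume under a scalar curvature bound}

In this section no bound on $Rm$ and no lower volume bound is assumed.

\subsection{A differential inequality}

\begin{lem}\label{w inequality}
There are absolute constants $c_0>0$ and $L_0\ge1$ with the following property. At any point of a gradient $G_2$-soliton where $|\lambda|\le1$, $S\ge-1$, $w\ge L_0$ and $|\nabla w|\ge L_0$, we have
\[
\Delta_fw\ge c_0\,w\,|\nabla w|^2 .
\]
\end{lem}

\begin{proof}
All constants in this proof are absolute. Assume $w\ge1$. Lemma \ref{HX} gives
\begin{equation}\label{gain}
w|\nabla w|=|H(X)|\le C(w+|H|),\qquad |Xs|\le Cw(1+|H|).
\end{equation}
By Bochner's formula and \eqref{basic2},
\begin{align*}
\tfrac12\Delta_fw^2&=|H|^2+\tfrac13Xs+Ric(X,X)-H(X,X)\\
&=|H|^2+\tfrac13Xs-2H(X,X)-\bigl(\tfrac\lambda3+\tfrac s6\bigr)w^2\\
&\ge|H|^2-Cw|H|-Cw^2\ \ge\ \tfrac12|H|^2-Cw^2 .
\end{align*}
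The first inequality in \eqref{gain} also gives $|H|^2\ge c\,w^2|\nabla w|^2-w^2$. Therefore
\[
w\,\Delta_fw=\tfrac12\Delta_fw^2-|\nabla w|^2\ge\bigl(\tfrac c2w^2-1\bigr)|\nabla w|^2-Cw^2 .
\]
The lemma follows with $c_0=c/4$ and $L_0$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:potential}}

We first treat $\mu=1$. Let $L=\max\{L_0,10/c_0\}$, $m=L+\sup_{B_1(p)}w$ and $d=d(p,\cdot)$. For $0\le r<\rho$ put
\[
\eta(r)=m+\frac{L\rho\,r}{\rho-r}.
\]
Then $\eta'=L\rho^2(\rho-r)^{-2}\ge L$, and $\eta''\le(\eta')^2/L$ because $\rho\ge2$. We claim that $w\le\eta(d)$ on $B_\rho(p)$.

Suppose not. Since $\eta(r)\to\infty$ as $r\to\rho$, the function $w-\eta(d)$ has a positive maximum at some $x\in B_\rho(p)$. By the choice of $m$, we have $d(x)>1$ and $w(x)>L$. Let $\gamma:[0,1]\to M$ be the last unit segment of a minimal geodesic from $p$ to $x$. As $\eta$ is increasing, maximality gives $w\le w(x)$ along $\gamma$.

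Following Calabi \cite{Ca}, put $\tilde d=d(x)-1+d(\gamma(0),\cdot)$. This function is smooth near $x$, and $\tilde d\ge d$ with equality at $x$. So $w-\eta(\tilde d)$ has a local maximum at $x$. Since $Ric+H\ge-g$ along $\gamma$, the second variation formula gives, as in \cite{WW},
\begin{align*}
\Delta\tilde d(x)&\le6-\int_0^1r^2Ric(\dot\gamma,\dot\gamma)\,dr\le7+\int_0^1r^2(f\circ\gamma)''\,dr\\
&=7+(f\circ\gamma)'(1)-2\int_0^1r\,(f\circ\gamma)'\,dr .
\end{align*}
Thus $\Delta_f\tilde d(x)\le7+w(x)\le8w(x)$. At $x$ we have $|\nabla w|=\eta'\ge L$, so Lemma \ref{w inequality} yields
\[
c_0\,w\,(\eta')^2\le\Delta_fw\le\eta''+8w\,\eta'\le\frac9L\,w\,(\eta')^2 .
\]
This contradicts the choice of $L$ and proves the claim. In particular $w\le m+2Ld$ on $B_{\rho/2}(p)$.

For general $\mu\ge1$, apply this to the metric $\mu g$ and scale back. We obtain
\[
w\le\sup_{B_1(p)}w+L\sqrt\mu+2L\mu\,d\qquad\text{on }B_{\rho/2}(p),
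\]
which proves the theorem. \qed

\subsection{The flow of \texorpdfstring{$\nabla f$}{the gradient}}

Consider a complete gradient shrinker with $S\ge-\Lambda$ for a constant $\Lambda$. By Theorem \ref{thm:potential}, $w$ grows at most linearly, so $X$ is complete. Put $w_0^2=39+3\Lambda$.

\begin{lem}\label{monotone}
On $\{w\ge w_0\}$ we have
\begin{equation}\label{E bounds}
|\cE-w^2|\le3\Lambda,\qquad X\cE\le2\cE,\qquad X(\cE-2f)\le0 .
\end{equation}
There is $C=C(\Lambda)$ such that, for all $x\in M$, $t\ge0$ and measurable $U\subset M$,
\begin{equation}\label{flow bounds}
d(x,\sigma_t(x))\le C\,(1+w(x))\,e^t,\qquad |\sigma_t(U)|\ge e^{7t}|U| .
\end{equation}
\end{lem}

\begin{proof}
On $\{w\ge w_0\}$ we have $s\le2\Lambda\le w^2$, so $|P|/w\le s^{3/2}/w\le s$. Hence
\[
w^2-\tfrac32s\le\cE\le w^2+\tfrac12s ,
\]
and in particular $\cE\ge39$. By \eqref{law ODE},
\[
X\cE\le2\cE-\tfrac s3(\cE-36)\le2\cE-s\le2w^2=2Xf .
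\]
This proves \eqref{E bounds}.

Suppose that $w(\sigma_t(x))>w_0$. Let $t_1\in[0,t]$ be the last time at which $w(\sigma_{t_1}(x))\le w_0$, or $t_1=0$ if there is none. Integrating $X\cE\le2\cE$ over $[t_1,t]$ gives
\[
w(\sigma_t(x))\le C(1+w(x))\,e^t .
\]
This also holds if $w(\sigma_t(x))\le w_0$. Integrating it in $t$ bounds the length of the trajectory. The volume bound follows from $\dv X\ge7$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:volume}}

By \eqref{flow bounds}, $\sigma_t(B_1(p))$ lies in $B_{Ce^t}(p)$ and has volume at least $e^{7t}|B_1(p)|$. This proves (a).

For (b), let $x$ be a point with $w(x)>w_0$. Since $Xf=w^2$ and $f$ is bounded below, the backward trajectory of $x$ reaches a first point $y$ with $w(y)=w_0$. By \eqref{E bounds}, $\cE(x)-2f(x)\le\cE(y)-2f(y)$. So on all of $M$,
\[
w^2\le u^2,\qquad\text{where } u=\bigl(2(f-\inf f)+w_0^2+6\Lambda\bigr)^{1/2}.
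\]
Then $|\nabla u|=w/u\le1$, and so $w\le u(p)+d(p,\cdot)$. Undoing the normalisation $\lambda=-3$ gives (b). \qed

\section{Curvature decay}\label{decay}

Throughout this section, $(M,\vphi,g,f)$ is a complete gradient shrinker with $\lambda=-3$ that has bounded geometry with constants $K,v$. The letter $C$ denotes constants depending only on $K$. A quantity is called large if it exceeds a threshold depending only on $K$, $v$ and the exponent $N$ in the statement at hand.

Fix $C_1=C_1(K)\ge6$ with $|H|\le C_1$. Then $w$ is $C_1$-Lipschitz, and $|Xw|\le C_1w$. We prove the following local estimate.

\begin{thm}[Local curvature decay]\label{local decay}
There is $\delta=\delta(K)\in(0,1)$ with the following property. Let $N\ge1$ and $x\in M$. If $W=w(x)$ is large and $|B_{W^4}(x)|\le W^N$, then
\[
|Rm|(x)\le CW^{-\delta}.
\]
\end{thm}

\subsection{The equation for the scalar curvature}

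Define a function and a $1$-form by
\[
q=Xs+2s,\qquad V=4\,(d\tr k-\dv k).
\]
Both belong to $\cP$, by Lemma \ref{class P}.

\begin{lem}\label{q lemma}
On $\{w\ge1\}$ we have
\begin{equation}\label{q estimates}
|\nabla q|\le\frac Cw,\qquad q\le-\frac{s^2}{12}+\dv V+\frac Cw .
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1: the gradient estimate.}
The identity $\dv H=d\tr H+Ric(X)$ and \eqref{basic2} give
\begin{equation}\label{V}
V=-4Ric(X)=\tfrac23\,s\,df+2\,d(w^2)-4\,df .
\end{equation}
Take the exterior derivative, and then the Lie derivative along $X$:
\[
ds\wedge df=\tfrac32\,dV,\qquad d(Xs)\wedge df+ds\wedge d(w^2)=\tfrac32\,d(L_XV).
\]
By Lemma \ref{class P}, the quantities $dV$, $d(L_XV)$, $Xs$ and $XXs$ are bounded. Every function $u$ satisfies
\[
w|\nabla u|\le|Xu|+\|du\wedge df\| .
\]
The first identity therefore gives $|\nabla s|\le C/w$. Since $|d(w^2)|\le2C_1w$, the second gives $|\nabla Xs|\le C/w$.

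\textbf{Step 2: the sign of the quadratic term.}
The first variation of the scalar curvature in the direction $L_Xg=2k+2g$ is
\[
XS=-2\Delta\tr k+2\dv\dv k-2\langle Ric,k\rangle-2S .
\]
As $S=-s/2$, this says that
\begin{equation}\label{q equation}
q=\dv V+4\langle Ric,k\rangle .
\end{equation}
Let a prime denote restriction to $n^\perp$. By \eqref{V}, $|Ric(n)|\le C/w$. Hence
\[
\langle Ric,k\rangle=\langle\cK'-k',k'\rangle+O(w^{-1}).
\]
By \eqref{normal form}, $\cK'$ has the eigenvalues $\frac12t_j^2-\frac s6$, each twice. Thus
\[
\tr\cK'=0,\qquad |\cK'|^2=\frac12\sum_jt_j^4-\frac{s^2}6=\frac{s^2}{12}.
\]
It follows that $\tr k'=-\tr Ric'=\frac s2+O(w^{-1})$. Writing $k_0'$ for the trace-free part of $k'$, we obtain
\[
\langle\cK'-k',k'\rangle=\langle\cK',k'_0\rangle-|k'_0|^2-\frac{(\tr k')^2}6\le\frac{s^2}{48}-\frac{s^2}{24}+\frac Cw .
\]
Substituting in \eqref{q equation} completes the proof.
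\end{proof}

\subsection{Decay of the torsion}

Because $q$ varies slowly, an average of \eqref{q estimates} gives a pointwise bound.

\begin{lem}\label{averaging}
If $W=w(y)$ is large and $|B_{\sqrt W}(y)|\le W^N$, then $q(y)\le CW^{-1/3}$.
\end{lem}

\begin{proof}
Write $B_j=B_j(y)$ and $J=\lfloor\sqrt W\rfloor$. On $B_J$ we have $w\ge W/2$, and so $|q-q(y)|\le CW^{-1/2}$ by \eqref{q estimates}.

The product of the ratios $|B_{j+1}|/|B_j|$ over $1\le j<J$ is at most $W^N/v$. So for some such $j$,
\[
\frac{|B_{j+1}|}{|B_j|}\le\Bigl(\frac{W^N}v\Bigr)^{1/(J-1)}\le1+W^{-1/3}.
\]
Let $\chi=\min\{1,(j+1-d(y,\cdot))_+\}$. Multiplying the second inequality in \eqref{q estimates} by $\chi$ and integrating by parts, we get
\[
\bigl(q(y)-CW^{-1/2}\bigr)\int\chi\,dv\le\sup|V|\cdot|B_{j+1}\setminus B_j|+\frac CW\int\chi\,dv .
\]
Since $V$ is bounded and $|B_{j+1}\setminus B_j|\le W^{-1/3}\int\chi\,dv$, the lemma follows.
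\end{proof}

Given $x$ with $W=w(x)>1$, put
\[
T=\frac{\log W}{2C_1},\qquad \Gamma(x)=\{\sigma_t(x):-T\le t\le0\}.
\]
From $|Xw|\le C_1w$ we see that every $y\in\Gamma(x)$ satisfies
\begin{equation}\label{backward}
W^{1/2}\le w(y)\le W^{3/2},\qquad d(x,y)\le W^{3/2}.
\end{equation}

\begin{lem}\label{torsion decay}
If $W=w(x)$ is large and $|B_{W^2}(x)|\le W^N$, then $s(x)\le CW^{-1/C_1}$.
\end{lem}

\begin{proof}
Let $y\in\Gamma(x)$. By \eqref{backward}, the ball of radius $\sqrt{w(y)}$ about $y$ lies in $B_{W^2}(x)$, so its volume is at most $w(y)^{2N}$. Lemma \ref{averaging} gives $q\le CW^{-1/6}$ on $\Gamma(x)$. Now
\[
\frac d{dt}\bigl(e^{2t}s(\sigma_t(x))\bigr)=e^{2t}q(\sigma_t(x)).
\]
Integrating over $[-T,0]$ gives $s(x)\le e^{-2T}\sup s+CW^{-1/6}$. This is the claim, since $e^{-2T}=W^{-1/C_1}$ and $C_1\ge6$.
\end{proof}

\subsection{Proof of Theorem \ref{local decay}}

Let $y\in\Gamma(x)$ and $z\in B_1(y)$. By \eqref{backward}, we have $\frac12W^{1/2}\le w(z)\le2W^{3/2}$. So the ball of radius $w(z)^2$ about $z$ lies in $B_{W^4}(x)$, and its volume is at most $w(z)^{3N}$. Lemma \ref{torsion decay} shows that
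\[
|\tau|\le\eps:=CW^{-1/(4C_1)}\qquad\text{on }B_1(y).
\]

For any tensor field $Z$ and any $h>0$, Taylor's formula along geodesics gives
\[
|\nabla Z|(z)\le C\Bigl(h^{-1}\sup_{B_h(z)}|Z|+h\sup_{B_h(z)}|\nabla^2Z|\Bigr).
\]
All derivatives of $\tau$ are bounded. Apply this inequality to $\tau$, $\nabla\tau$ and $\nabla^2\tau$ in turn, with $h=\eps^{1/2}$, $\eps^{1/4}$ and $\eps^{1/8}$. For large $W$ these three radii sum to less than $1$. We get $|\nabla^j\tau|(y)\le C\eps^{1/8}$ for $j\le3$.

By \eqref{schematic} and \eqref{basic2}, it follows that $|k|+|\nabla^2k|\le C\eps^{1/8}$ on $\Gamma(x)$. Integrating \eqref{Rm transport} along $\Gamma(x)$ gives
\[
|Rm|^2(x)\le e^{-4T}K^2+C\eps^{1/8}\le CW^{-1/(32C_1)} .
\]
The theorem follows with $\delta=1/(64C_1)$. \qed

\section{Conical structure}

In this section we prove Theorem \ref{thm:main} in two steps. We first prove it under a polynomial bound for the volumes of the sublevel sets of $|\nabla f|$. We then verify that bound under each of the hypotheses.

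\subsection{Conical structure under a distribution bound}

\begin{thm}\label{cone}
Let $(M,\vphi,g,f)$ be a complete gradient shrinker with $\lambda=-3$ that has bounded geometry with constants $K,v$. Suppose that, for some $\Theta'$ and $N\ge1$,
\begin{equation}\label{distribution}
|\{w\le R\}|\le\Theta'R^N\qquad\text{for all }R\ge1 .
\end{equation}
Then there are constants $R_0$ and $C$, depending only on $K,v,\Theta',N$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $|k|\le\frac12$ on $\{w\ge R_0/2\}$. The set $D=\{w\le R_0\}$ is a compact smooth domain of diameter at most $C$, and $M$ is diffeomorphic to its interior.
\item The function $f$ attains its minimum at a point $p\in D$, and
\[
d(p,\cdot)\le2w+C,\qquad |Rm|\le C(1+w)^{-2}.
\]
\item On $\Omega=M\setminus D$, the forms $\vphi_t$ of \eqref{associated} converge in $C^\infty_{loc}$ to a closed $G_2$-structure $\vphi_C$. The shrinker is asymptotically conical with cone $\vphi_C$.
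\end{enumerate}
\end{thm}

\begin{proof}
In this proof $C$ depends on $K,v,\Theta',N$, and we enlarge $R_0$ finitely many times.

\textbf{Step 1: the compact core.}
The unit neighbourhood of $\{w\le R\}$ lies in $\{w\le R+C_1\}$. By \eqref{distribution} and the lower volume bound, $\{w\le R\}$ is covered by at most $\Theta'(R+C_1)^N/v$ balls of radius $2$. So $w$ is proper.

If $W=w(x)$ is large, then $B_{W^4}(x)\subset\{w\le W+C_1W^4\}$ has volume at most $W^{5N}$. Theorem \ref{local decay} and \eqref{basic2} give
\begin{equation}\label{slow}
|Rm|+|k|\le Cw^{-\delta}\le\tfrac12\qquad\text{on }\{w\ge R_0/2\}.
\end{equation}
On this set,
\begin{equation}\label{Xw}
Xw=\bigl(1+k(n,n)\bigr)\,w\ge\tfrac12w .
\end{equation}
Thus $R_0$ is a regular value of $w$. Every $x\in\Omega$ flows backwards to $\partial D$ along a trajectory of length at most $2w(x)$, and the flow identifies $\overline\Omega$ with $\partial D\times[0,\infty)$.

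It follows that $M$ is diffeomorphic to the interior of $D$, so $D$ is connected. The covering above then bounds its diameter. Since $f$ increases along the flow, it attains its minimum in $D$. This proves (a) and the first inequality in (b).

\textbf{Step 2: quadratic decay.}
By Bochner's formula and \eqref{V},
\[
w\,\Delta w=|H|^2+\tfrac13Xs-\tfrac14V(X)-|\nabla w|^2 ,
\]
so $|\Delta w|\le C$ on $\Omega$. Together with \eqref{slow} and \eqref{Xw}, this gives
\[
\Delta_fw^{-\alpha}=\bigl(\alpha+O(w^{-\delta})\bigr)\,w^{-\alpha}\qquad\text{for }4\le\alpha\le5 .
\]
By \eqref{Rm inequality} and \eqref{slow}, there is a constant $C_2$ such that
\[
\mathcal L|Rm|^2\ge0\quad\text{on }\Omega,\qquad\text{where }\mathcal L=\Delta_f-(4-C_2w^{-\delta}).
\]
The function $u=w^{-4}-w^{-4-\delta/2}$ satisfies
\[
\mathcal Lu=-\tfrac\delta2\,w^{-4-\delta/2}+O(w^{-4-\delta}).
\]
Take $R_0$ so large that $\mathcal Lu<0$, $u\ge\frac12w^{-4}$ and $C_2w^{-\delta}<4$ on $\overline\Omega$. The function $|Rm|^2-2K^2R_0^4\,u$ is non-positive on $\partial\Omega$ and tends to zero at infinity. By the maximum principle it is non-positive on $\Omega$. This completes (b).

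\textbf{Step 3: the limit of the associated flow.}
Now $X\log w=1+O(w^{-2})$ on $\Omega$, and $w$ grows exponentially along the flow by \eqref{Xw}. Hence, for $t\ge0$,
\begin{equation}\label{radial}
\Bigl|\log\frac{e^{-t}\,w\circ\sigma_t}{w}\Bigr|\le Cw^{-2},\qquad\text{and}\qquad r=\lim_{t\to\infty}e^{-t}\,w\circ\sigma_t\ \text{ exists.}
\end{equation}
Therefore $|Rm(g_t)|_{g_t}=e^{2t}|Rm|\circ\sigma_t\le C$ on $\Omega$ for all $t\ge0$.

In the time variable $\vartheta$, the forms $\vphi_t$ give a Laplacian flow on $\Omega\times[-\frac12,0)$ with bounded curvature. Its metrics are uniformly equivalent. On compact subsets of $\Omega$, the local Shi-type estimate and Lemma \ref{class P} bound all covariant derivatives of its curvature and torsion up to $\vartheta=0$. Integrating the flow equation, we find a closed $G_2$-structure $\vphi_C$ on $\Omega$, with metric $g_C$, such that
\begin{equation}\label{rate}
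\|\vphi_t-\vphi_C\|_{C^m(\{2R_0\le w\le R\},\,g)}\le C(m,R)\,e^{-2t}.
\end{equation}
The constants depend only on $m,R,K,v,\Theta',N$. The convergence is also smooth on every other compact subset of $\Omega$.

\textbf{Step 4: the limit is a cone.}
We have $X(w^2-2f)=2k(X,X)=O(1)$ by (b). So $f_t\to r^2/2$ locally uniformly on $\Omega$. Moreover,
\[
\nabla^{g_t}f_t=X,\qquad |X|_{g_t}=e^{-t}\,w\circ\sigma_t,\qquad \nabla^2_{g_t}f_t=g_t+e^{-2t}\,(\cK-Ric)(\vphi_t).
\]
The tensor $(\cK-Ric)(\vphi_t)$ converges smoothly, so $f_t$ does too. In the limit,
\[
X=\nabla^{g_C}\bigl(\tfrac12r^2\bigr),\qquad |\nabla r|_{g_C}=1,\qquad \nabla^2_{g_C}\bigl(\tfrac12r^2\bigr)=g_C .
\]
By \eqref{radial}, $r$ is comparable to $w$ and $r\circ\sigma_t=e^tr$. For large $r_1$, the set $\Sigma=\{r=r_1\}$ is a closed hypersurface, and the complement of $\{r>r_1\}$ in $M$ is compact. The flow identifies $\{r>r_1\}$ with $(r_1,\infty)\times\Sigma$, and $\sigma_t$ becomes the dilation $\rho_{e^t}$. The three identities above show that $g_C=dr^2+r^2g_\Sigma$. The convergence $\vphi_t\to\vphi_C$ is then the condition in Definition \ref{def AC}.
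\end{proof}

\subsection{Verifying the distribution bound}

In the next three lemmas the shrinker is complete, has bounded geometry, and is normalised by $\lambda=-3$.

\begin{lem}\label{verify3}
If $\liminf_{r\to\infty}r^{-7}|B_r(p)|\le\Theta$, then \eqref{distribution} holds with $N=7$ and $\Theta'=C(K)\,\Theta$.
\end{lem}

\begin{proof}
Let $U=\{w\le R\}\cap B_\rho(p)$. By \eqref{flow bounds},
\[
e^{7t}|U|\le|\sigma_t(U)|\le|B_{\rho+CRe^t}(p)| .
\]
Let $t\to\infty$ along values for which the radii realise the lower limit. This gives $|U|\le\Theta\,(CR)^7$. Now let $\rho\to\infty$.
\end{proof}

\begin{lem}\label{verify2}
If $|B_r(p)|=O(r^a)$ for some $a<8$, then \eqref{distribution} holds for some $\Theta'$ and $N$.
\end{lem}

\begin{proof}
We may assume $a\ge7$. Put $\theta=(8-a)/8$. It suffices to prove that $w(y)>d(p,y)^\theta$ whenever $d(p,y)$ is large, since $\{w\le R\}$ then lies in a ball of radius $CR^{1/\theta}$. Here constants may depend on the shrinker.

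Suppose that $d=d(p,y)$ is large and $w(y)\le d^\theta$. Let $\gamma:[0,d]\to M$ be a minimal geodesic from $p$ to $y$. Let $I\subset[0,d]$ be the set where $w\circ\gamma\le d^\theta$, and let $\ell$ be its measure.

\textbf{Step 1: the set $I$ is long.}
If $x$ lies on $\gamma$ and $W=w(x)>d^\theta$, then
\[
|B_{W^4}(x)|\le C\,(W^{1/\theta}+W^4)^a\le W^{8/\theta}.
\]
By Theorem \ref{local decay}, $|k|(x)\le\frac12$, so $H(x)\ge\frac12g$. Integrating $(f\circ\gamma)''=H(\dot\gamma,\dot\gamma)$ gives
\[
\tfrac12(d-\ell)-C_1\ell\le d^\theta+w(p).
\]
Hence $\ell\ge cd$ with $c>0$ independent of $y$.

\textbf{Step 2: the flow produces too much volume.}
A maximal $2$-separated subset of $I$ has at least $\ell/4$ points. Since $\gamma$ is minimal, the unit balls about their images are disjoint. Their union $U$ satisfies
\[
|U|\ge cvd/4,\qquad U\subset B_{d+1}(p)\cap\{w\le2d^\theta\}.
\]
Take $t=(1-\theta)\log d$. By \eqref{flow bounds}, $\sigma_t(U)\subset B_{Cd}(p)$, and so
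\[
\tfrac14cv\,d^{\,8-7\theta}\le|\sigma_t(U)|\le C\,d^{\,a}=C\,d^{\,8-8\theta}.
\]
This is impossible for large $d$.
\end{proof}

\begin{lem}\label{verify4}
If $\liminf_{x\to\infty}S(x)>-3$, then \eqref{distribution} holds for some $\Theta'$ and $N$.
\end{lem}

\begin{proof}
We argue as in \cite{CZ}, with constants depending on the shrinker. Outside a compact set, $Ric+H\ge(1+\frac S3)g\ge cg$ with $c>0$. Let $\gamma:[0,d]\to M$ be a minimal geodesic from $p$. Since the curvature is bounded, the second variation formula gives $\int_\gamma Ric(\dot\gamma,\dot\gamma)\le C$. Hence $(f\circ\gamma)'(d)\ge cd-C$.

As $H$ is bounded, we conclude that, with $d=d(p,\cdot)$,
\[
w\ge cd-C,\qquad \tfrac c4d^2-C\le f\le C(1+d^2).
\]
So $f$ is proper, and $w^2\ge c'f$ where $f$ is large. Let $m(b)=|\{f\le b\}|$. For large $b$, the divergence theorem and the coarea formula give
\[
C\,m(b)\ge\int_{\{f\le b\}}\Delta f\,dv=\int_{\{f=b\}}w\ge c'b\int_{\{f=b\}}\frac1w=c'b\,m'(b).
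\]
Thus $m$ grows polynomially. Since $\{w\le R\}\subset\{f\le CR^2\}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Bounded geometry and the four conditions are preserved by rescaling, so we may take $\lambda=-3$. If \ref{c1} holds, then the volume growth is Euclidean and $S\to0$ at infinity. So \ref{c2}, \ref{c3} and \ref{c4} hold.

Conversely, each of these three conditions implies \eqref{distribution}, by Lemmas \ref{verify2}, \ref{verify3} and \ref{verify4} respectively. Theorem \ref{cone} then gives \ref{c1} and the quadratic decay of the curvature. \qed

\section{Global compactness}

In this section we prove Theorem \ref{thm:compact}. By Lemma \ref{verify3}, Theorem \ref{cone} applies to all members of $\cN(K,v,\Theta)$ with the same constants $R_0$ and $C$. In particular, the points $p_i$ exist. We write $w_i$, $D_i$ and $\vphi_{C,i}$ for the objects associated with $M_i$.

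\textbf{Step 1: pointed convergence.}
By Lemma \ref{class P}, all covariant derivatives of $Rm$, $\vphi_i$ and $\nabla^2f_i$ are uniformly bounded. The injectivity radii are uniformly bounded below \cite{CGT}. Under these bounds, a subsequence of the pointed $G_2$-structures converges smoothly to a complete one \cite[Theorem 7.1]{LW}. Since $f_i(p_i)=0$ and $\nabla f_i(p_i)=0$, we may assume that the potentials converge smoothly as well.

The limit is a complete gradient shrinker with bounded geometry. It inherits the estimates
\[
d(p_\infty,\cdot)\le2w_\infty+C,\qquad |Rm|\le C(1+w_\infty)^{-2},
\]
and $|k|\le\frac12$ on $\{w_\infty>R_0/2\}$. Its scalar curvature tends to zero at infinity, so it is asymptotically conical by Theorem \ref{thm:main}.

\textbf{Step 2: the diffeomorphism type.}
The function $w_\infty$ is proper, and \eqref{Xw} holds on $\{w_\infty>R_0/2\}$. So $R_0$ is a regular value of $w_\infty$, and $M_\infty$ is diffeomorphic to the interior of $D_\infty=\{w_\infty\le R_0\}$.

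The domains $D_i$ lie in $B_C(p_i)$. Under the convergence embeddings, $w_i^2\to w_\infty^2$ smoothly on compact sets. Hence $D_i$ is diffeomorphic to $D_\infty$ for large $i$. By Theorem \ref{cone}(a), $M_i$ is diffeomorphic to $M_\infty$. Since every sequence in $\cN(K,v,\Theta)$ has such a subsequence, only finitely many diffeomorphism types occur.

\textbf{Step 3: the cones.}
For fixed $t$, the forms $\vphi_{i,t}$ of \eqref{associated} converge smoothly to $\vphi_{\infty,t}$ on compact sets. The estimate \eqref{rate} is uniform in $i$, so we may exchange the limits in $i$ and $t$. Thus
\[
\vphi_{C,i}\longrightarrow\vphi_{C,\infty}\qquad\text{in }C^\infty_{loc}(\{w_\infty>2R_0\}).
\]
The radial function $r_i$ is the length of $\nabla f_i$ in the metric of $\vphi_{C,i}$, so the radial functions converge smoothly too. By \eqref{radial}, they are uniformly comparable to $w_i$. The cones therefore converge smoothly on a fixed annulus $\{r_1\le r\le2r_1\}$, and by homogeneity on every annulus. This completes the proof of Theorem \ref{thm:compact}. \qed

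\end{document}
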